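\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{propo}[theo]{\bf Proposition}
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{coro}[theo]{\bf Corollary}
\newtheorem{defi}[theo]{\bf Definition}

\newcommand{\SB}{\mathrm{SB}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathbb Z_{(2)}}
\newcommand{\z}{\mathbf z}

\begin{document}

\title[On sign-balanced partition shapes]
{On the impossibility of characterizing the sign-balanced partition shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition shape is {\em sign-balanced} if exactly half of its standard
Young tableaux have an even reading word. Ruskey, and later Sj\"ostrand,
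asked for a characterization of these shapes. We give two negative answers.
The first is that sign-balance of a shape, given by its parts and their
multiplicities in binary, cannot be decided anywhere in the polynomial
hierarchy unless the hierarchy collapses.

The second answer is unconditional. For every integer polynomial $F$ there
is a shape $\lambda(t)$, depending linearly on $t\in\NN^s$, that is
sign-balanced exactly when $F(t)=0$. Hence it is undecidable whether a linear
family of shapes has a sign-balanced member. Both proofs rest on an almost
total cancellation that occurs for shapes close to a large rectangle with
even sides.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The rows of a standard Young tableau, written one after the other, form a
permutation, and this permutation is even or odd. On some shapes the two
kinds of tableaux are equally numerous. Such shapes are called sign-balanced,
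and in 1992 Frank Ruskey~\cite{ruskey} asked:

{\em Which shapes are sign-balanced?}

The question was taken up by White~\cite{white} and Stanley~\cite{stanley},
and it heads the list of open problems in Sj\"ostrand's
paper~\cite{sjostrand}. The familiar examples are all recognised by simple
parity tests, so one may hope that a few more tests would finish the job.
But look at the shapes
$$(2l+3,\ 2l+1,\ 2l,\ 2l,\ 2),\qquad l=2,3,4,\ldots$$
Their rows have the same parities for all $l$. We will see that the one with
$l=7$ is sign-balanced and that none of the others is.

We will show that coincidences like this one are plentiful enough to defeat
any good characterization. They can be used to certify the values of
permanents (theorem~\ref{theo:ph}), and they can imitate any Diophantine
equation (theorem~\ref{theo:universal}).

Our main tool is a study of rectangles with even sides that have one small
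shape attached to the right and another one below. If there are just enough
attached squares to prevent complete cancellation, the two attached shapes
interact through only a few numbers (proposition~\ref{propo:criterion}).
We put a hard counting problem into one of them and tune the rest of the
shape until the signs cancel.

\section{Preliminaries}
\noindent
We identify a partition $\lambda$ with its Ferrers diagram and call it a
{\bf shape}. It has $|\lambda|$ squares and $\ell(\lambda)$ rows, and its
conjugate is $\lambda'$. The {\bf sign-imbalance} $I_\lambda$ is the number
of standard Young tableaux on $\lambda$ with an even reading word minus the
number with an odd one, and $\lambda$ is {\bf sign-balanced} if
$I_\lambda=0$. If $\lambda$ has the distinct parts $l_1>\cdots>l_d>0$ with
multiplicities $m_1,\ldots,m_d>0$, its {\bf code} is the list
$(l_1,m_1,\ldots,l_d,m_d)$.

The rectangle with $k$ rows of length $l$ is written $l^k$. Attaching
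$\alpha$ to its right gives $l^k+\alpha$, and attaching $\mu$ below it gives
$(l^k,\mu)$. By $\delta$ we mean a vector $(\ldots,2,1,0)$ of suitable length.

The {\em content} of the square in row $r$ and column $c$ is $c-r$. We let
$c_i(\mu)$ be the sum of the $i$th powers of the contents of $\mu$. The
{\bf arms} $a_1,\ldots,a_r$ and {\bf legs} $b_1,\ldots,b_r$ of $\mu$ are its
Frobenius coordinates. If $\varphi_\mu$ is the number of standard tableaux on
$\mu$ divided by $|\mu|!$, Frobenius' formula says that
\begin{equation}\label{eq:frobenius}
\varphi_\mu=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}
{\prod_ia_i!\,b_i!\ \prod_{i,j}(a_i+b_j+1)}.
\end{equation}

A shape $\lambda$ with at most $2K$ rows is represented by $2K$ {\bf beads}
at the positions $\lambda_i+2K-i$. A bead at position $2e$ is {\em even}, a
bead at $2e+1$ is {\em odd}, and both have {\bf level} $e$. We write
$[\xi,\eta]$ for the shape whose even beads have the levels $\xi_i+K-i$ and
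whose odd beads have the levels $\eta_i+K-i$, $1\leq i\leq K$, for any large
$K$. This is the shape with empty 2-core and 2-quotient $(\xi,\eta)$. It has
$2|\xi|+2|\eta|$ squares, and $[\xi,\eta]'=[\eta',\xi']$.

For symmetric functions we follow Macdonald~\cite[chapter I]{macdonald}. If
$|\mu|=n$, then
\begin{equation}\label{eq:central}
s_\mu=\varphi_\mu\sum_{\rho\vdash n}\omega_\rho(\mu)p_\rho
=\varphi_\mu\bigl(p_1^n+c_1(\mu)p_2p_1^{n-2}+\cdots\bigr),
\end{equation}
where $\omega_\rho(\mu)$ is the eigenvalue, in the representation $\mu$, of
the sum of all permutations of cycle type $\rho$.

An {\bf alphabet} $A$ is a specialization $f\mapsto f[A]$ given by the values
$p_i[A]$. Alphabets are added and subtracted by doing so to these values, and
a set of variables is an alphabet in the usual way. The alphabet $E$ has
$p_1[E]=1$ and $p_i[E]=0$ for $i>1$. The alphabet $A^\circ$ has
$p_i[A^\circ]=2p_i[A]$ for odd $i$ and $p_i[A^\circ]=0$ for even $i$. With
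$\Omega[zA]=\sum_ih_i[A]z^i$ we have, for a set $X$ of variables,
$$\Omega[zE]=e^z,\qquad\Omega[-zX]=\prod_{x\in X}(1-zx),\qquad
\Omega[-zX^\circ]=\prod_{x\in X}\frac{1-zx}{1+zx}.$$
In at least $\ell(\zeta)$ variables $z_i$, the Jacobi-Trudi identity reads
\begin{equation}\label{eq:jt}
[z^{\zeta+\delta}]\ \prod_{i<j}(z_i-z_j)\prod_i\Omega[z_iA]=s_\zeta[A].
\end{equation}

Finally, let $q_j=\sum_ih_ie_{j-i}$ and
$q_\gamma=q_{\gamma_1}\cdots q_{\gamma_r}$. By the Pieri rules, multiplying a
Schur function by $q_j$ adds $j$ squares that form a skew shape without
$2\times2$-blocks, in all possible ways, with a factor 2 for each connected
component. If $q_\gamma^\perp$ is the adjoint of multiplication by $q_\gamma$
and $V=\{v_1,\ldots,v_r\}$, then
\begin{equation}\label{eq:skew}
f[A-V^\circ]=\sum_{\gamma\in\NN^r}(-1)^{|\gamma|}v^\gamma\,
(q_\gamma^\perp f)[A].
\end{equation}

\section{Ruskey's question and our results}
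\noindent
Ruskey met sign-balance as a condition for listing linear extensions by
transpositions. White~\cite{white} proved his conjecture that a rectangle with
both sides greater than 1 is sign-balanced exactly when the sides have the
same parity, and also treated the shapes whose 2-quotient consists of two
rectangles. Eremenko and Gabrielov~\cite{eg} identified the sign-imbalance of a
rectangle with the degree of the real Wronski map. Stanley~\cite{stanley} found
sufficient conditions for sign-balance from promotion and evacuation. A shape
is also sign-balanced if it has no chess tableaux, for instance if its 2-core
has more than one square; see \cite[section 4]{sjostrand}, \cite{stanley} and
\cite{lam}. For general posets, computing the sign-imbalance is
$\#\mathsf P$-hard by Stachowiak~\cite{stachowiak}, even in height two. Hardness
of that kind does not decide the matter of characterization:
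Soukup~\cite{soukup} showed that the sign-balanced posets of height two can be
recognised in polynomial time.

Let $\SB$ be the set of codes of sign-balanced shapes, with the integers
written in binary. The tests by rectangles, promotion, evacuation and 2-cores
all take time polynomial in the length of the code. Our first theorem excludes
a far larger class of criteria.

\begin{theo}\label{theo:ph}
We have $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\SB}$. Consequently, if
$\SB$ belongs to the level $\Sigma_i^{\mathsf p}$ of the polynomial hierarchy,
then the hierarchy collapses to $\Sigma_{i+1}^{\mathsf p}$.
\end{theo}
\noindent
For instance, unless the hierarchy collapses, there is no criterion of the
form ``for every square of $\lambda$ there is a square such that \ldots'',
with a fixed number of quantifiers followed by polynomial-time arithmetic on
coordinates, hook lengths and the code. This includes the vanishing of a
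product in the style of the hook length formula.

Our second theorem needs no hypothesis from complexity theory. A {\bf linear
family} is a family of shapes $\lambda(t)$, $t\in\NN^s$, whose codes have a
fixed number of entries, each entry being an affine function of $t$ with
integer coefficients. The shapes in the introduction form a linear family.

\begin{theo}\label{theo:universal}
For every $F\in\ZZ[t_1,\ldots,t_s]$ there is a linear family such that, for
all $t\in\NN^s$,
$$\lambda(t)\mbox{ is sign-balanced}\quad\Longleftrightarrow\quad F(t)=0.$$
\end{theo}

\begin{coro}\label{coro:undecidable}
No algorithm decides whether a given linear family contains a sign-balanced
shape.
\end{coro}

Theorem~\ref{theo:universal} comes from the following connection between
sign-balance and equal sums of powers.

\begin{theo}\label{theo:powers}
For every odd $j\geq1$ there is an $n_0$ with the following property. Let
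$\alpha$ and $\beta$ be shapes with $n\geq n_0$ squares such that
$c_i(\alpha)=c_i(\beta)$ for $1\leq i<j$, and put $k=2n-j$. Then the shape
$[k^k+\alpha,\,(k^k+\beta)']$ is sign-balanced if and only if
$c_j(\alpha)=c_j(\beta)$.
\end{theo}

The strategy behind theorem~\ref{theo:ph}, to guess a hard number and have it
confirmed by a coincidence, is the one used by Chan and
Pak~\cite{coincidences,af} for several unsigned counting problems. A similar
conclusion for the zeros of symmetric group characters was reached by
Ikenmeyer, Pak and Panova~\cite{ipp}. The difficulty here is that all parts of
a single shape influence each other, so the hard number must be shielded from
the device that is tuned to match it.

Section~\ref{sec:beads} sets up the calculus that we need, and
section~\ref{sec:rectangle} applies it to shapes close to a rectangle. In
section~\ref{sec:powers} we prove theorems~\ref{theo:powers}
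and~\ref{theo:universal} and the corollary, and in section~\ref{sec:ph} we
prove theorem~\ref{theo:ph}.

\section{Moving beads}\label{sec:beads}
\noindent
In this section we write $I_\lambda$ as a constant term. The formula is only a
tool for us. Its form is suggested by a conjecture of Eremenko and Gabrielov,
reported in~\cite[section 3]{stanley}, and the exchange rules below are a
version of the straightening rules for $q$-wedges~\cite{kms} at $q^2=-1$.

An {\bf arrangement} $\varepsilon$ places $K$ even and $K$ odd beads in the
slots $1,\ldots,2K$, in any order. The bead in slot $i$ has the variable
$u_i=1/z_i$, and in a monomial we call the exponent of $u_i$ the level of this
bead. When beads change places they take their variables with them.

\begin{defi}
Put
$$P_i(w)=\prod_{j<i}(w+z_j)\prod_{j>i}(w-z_j),\qquad
\Pi=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},$$
where each factor of $\Pi$ is expanded in powers of $z_j/z_i$. Let
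$\Psi_\varepsilon$ be the $K\times K$ determinant whose rows are the
coefficients of $w,w^3,\ldots,w^{2K-1}$ in $P_i$, as $i$ runs through the slots
of the odd beads in increasing order. For a Laurent polynomial $f$, let
$\langle f\rangle_\varepsilon$ be the constant term of
$f\,e^{z_1+\cdots+z_{2K}}\,\Pi\,\Psi_\varepsilon$.
\end{defi}
\noindent
Note that $\Psi_\varepsilon$ is homogeneous of degree $K(K-1)$.

\begin{lemma}\label{lemma:exchange}
Consider the beads in the slots $i$ and $i+1$.
\begin{enumerate}
\item[(a)] If they have the same parity, then $\Psi_\varepsilon$ is symmetric
in $z_i,z_{i+1}$ and divisible by $z_i+z_{i+1}$, and
$\langle f\rangle_\varepsilon$ changes sign when $u_i$ and $u_{i+1}$ are
switched in $f$.
\item[(b)] Otherwise, let $x$ be the variable of the even bead and $y$ that of
the odd bead, and let $\varepsilon'$ be the arrangement where the two have
changed places. For any Laurent polynomial $G$ that is symmetric in $x,y$ we
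have $\langle Gx^ay^b\rangle_\varepsilon=\langle GR_{ab}\rangle_{\varepsilon'}$,
where
$$R_{ab}=\begin{cases}
-x^ay^b-2\sum_{b<c<a}x^cy^{a+b-c}&\mbox{if $a>b$,}\\
\phantom{-}x^ay^b+2\sum_{a<c\leq b}x^cy^{a+b-c}&\mbox{if $a\leq b$.}
\end{cases}$$
\end{enumerate}
\end{lemma}
\begin{proof}
We have $P_i=(w-z_{i+1})Q$ and $P_{i+1}=(w+z_i)Q$, where $Q$ contains neither
$z_i$ nor $z_{i+1}$. The other $P_j$ are symmetric in these two variables, and
the series $(z_i+z_{i+1})\Pi$ is antisymmetric in them.

(a) If both beads are odd, we may replace $P_i,P_{i+1}$ by $wQ,Q$ and take out
a factor $z_i+z_{i+1}$. If both are even, the symmetry is clear. Moreover, when
$z_{i+1}=-z_i$ all the $K$ polynomials in the determinant are divisible by
$w^2-z_i^2$, so their odd parts lie in a space of dimension $K-1$ and the
determinant vanishes. In both cases $\Pi\Psi_\varepsilon$ is antisymmetric.

(b) Write $\Psi_{xy}$ and $\Psi_{yx}$ for the determinants with the even bead
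first and last. Then $\Psi_{xy}=D_1+z_iD_0$ and $\Psi_{yx}=D_1-z_{i+1}D_0$ with
symmetric $D_0$ and $D_1$. Hence $\Pi(\Psi_{xy}-\Psi_{yx})$ and
$\Pi(z_{i+1}\Psi_{xy}+z_i\Psi_{yx})$ are antisymmetric. Multiplying them by $G$
and $xyG$ respectively, we get
$$\langle G\rangle_\varepsilon=\langle G\rangle_{\varepsilon'},\qquad
\langle xG\rangle_\varepsilon=-\langle xG\rangle_{\varepsilon'}$$
for all symmetric $G$. Now $h=(x^ay^b-x^by^a)/(x-y)$ and $x^ay^b-xh$ are
symmetric, and $R_{ab}=x^ay^b-2xh$.
\end{proof}

Often the sums in $R_{ab}$ can be ignored.

\begin{lemma}\label{lemma:solid}
Suppose that $s+1$ consecutive slots hold $s$ beads of one parity, with the
levels $c+s-1,\ldots,c+1,c$, and somewhere a single bead of the other parity,
whose level is one of these numbers. Let $f$ be the corresponding monomial, and
let $G$ be symmetric in the $s+1$ variables. Moving the single bead to the
first or last of the slots multiplies $\langle Gf\rangle$ by $(-1)^i$, where
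$i$ counts the exchanges in which the even bead has a higher level than the odd
bead.
\end{lemma}
\begin{proof}
Apply lemma~\ref{lemma:exchange}(b) repeatedly. The levels stay between $c$ and
$c+s-1$ and keep their sum. In the end the $s$ beads are adjacent, so by
lemma~\ref{lemma:exchange}(a) a monomial contributes only if their levels are
distinct. In such a monomial the beads of each parity have the same set of
levels as in $f$. But every term of $R_{ab}$ except the first either decreases
the sum of the squares of the levels, or keeps it and increases the total level
of the even beads. So only the first terms contribute.
\end{proof}

The next lemma is essentially Orlando's formula for a Hurwitz determinant.

\begin{lemma}\label{lemma:blocks}
Let $\varepsilon$ consist of three blocks: $k$ even beads, then all the odd
beads, then $K-k$ even beads. Then $\Pi\Psi_\varepsilon$ is a non-zero constant
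times the product, over all $i<j$, of
$$z_i-z_j,\qquad\frac{z_i-z_j}{z_i+z_j}\qquad\mbox{or}\qquad
\frac{(z_i-z_j)^2}{z_i+z_j},$$
according as $i$ and $j$ lie in the same block, in neighbouring blocks, or in
the two outer blocks.
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:exchange}(a), $\Psi_\varepsilon$ is divisible by $z_i+z_j$
for $i,j$ in the same block. It is divisible by $z_i-z_j$ for $i$ in the first
block and $j$ in the last, since $z_i=z_j$ again produces a common factor
$w^2-z_i^2$. These factors account for the whole degree $K(K-1)$.

To see that $\Psi_\varepsilon\neq0$, suppose that a linear combination over
$\mathbb Q(z_1,\ldots,z_{2K})$ of the $P_i$ in the middle block is even in $w$.
It has the form $A(w)B(w)$, where $A$ is the product of the $K$ factors from the
outer blocks and $\deg B<K$. Since $A(-w)$ is coprime to $A(w)$, it divides $B$,
so $B=0$. Finally, the $P_i$ are linearly independent, because $P_i(-z_j)$
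vanishes for $j<i$ but not for $j=i$.
\end{proof}

For $\lambda=[\xi,\eta]$, put its beads in the slots in order of decreasing
position, and let $\langle\lambda\rangle$ be the bracket of the monomial given
by their levels.

\begin{propo}\label{propo:bracket}
A shape $\lambda=[\xi,\eta]$ is sign-balanced if and only if
$\langle\lambda\rangle=0$.
\end{propo}
\begin{proof}
By \cite[theorem 12]{white} (see also \cite[section 3]{stanley}) we have
$I_\lambda=\sum_D(-1)^{\ev(D)}$, where $D$ runs through the standard domino
tableaux on $\lambda$ and $\ev(D)$ counts the vertical dominoes in even columns.
Adding a domino moves a bead two positions up, and the domino is vertical when
the bead jumps over another one. Let $D$ have $v(D)$ jumps, of which $o(D)$ are
made by odd beads. Then $v(D)-2\ev(D)$ depends only on $\lambda$, as we see by
counting the squares in odd and even columns. So does $v(D)-2o(D)$, which is the
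increase in the number of pairs with an even bead above an odd one. Hence
$I_\lambda=\pm J_\lambda$, where $J_\lambda=\sum_D(-1)^{o(D)}$.

Let $|\lambda|=2n>0$ and let $f$ be the monomial of $\lambda$. Only the term
$(\sum z_i)^n/n!$ of the exponential contributes to $\langle f\rangle$, so
$n\langle f\rangle=\sum_i\langle f/u_i\rangle$. In the $i$th term one bead has
moved two positions down. If it has passed a bead, we restore the order by
lemma~\ref{lemma:exchange}(b). This gives the factor $-1$ if the moving bead is
odd ($a=b+1$) and $+1$ if it is even ($a=b$). If the new position is occupied,
the term vanishes by lemma~\ref{lemma:exchange}(a). If it is negative, the term
vanishes because $\Pi$ has no negative powers of $z_{2K}$. Thus
$n!\langle\lambda\rangle$ obeys the same recursion as $J_\lambda$, and
$n!\langle\lambda\rangle=J_\lambda\langle\emptyset\rangle$.

For the empty shape, lemma~\ref{lemma:solid} lets us move the odd beads behind
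all the even ones, starting with the lowest. Then lemma~\ref{lemma:blocks} with
$k=K$, and~(\ref{eq:jt}) with $\zeta=\emptyset$, show that
$\langle\emptyset\rangle\neq0$.
\end{proof}

\section{Shapes close to a rectangle}\label{sec:rectangle}
\noindent
We now describe the shapes that will be used in all our proofs.

\begin{defi}
A pair $(\mu,\nu)$ of shapes is {\em spread} if the arms $a_1,\ldots,a_r$ of
$\mu$ are at least $\nu_1$ and differ pairwise by more than $|\nu|$, and the
legs of $\mu$ include $0,1,\ldots,\ell(\nu)-1$. For $\gamma\in\NN^r$ with
$|\gamma|\leq|\nu|$, let $\mu+\gamma$ be the shape with the arms $a_i+\gamma_i$
and the same legs as $\mu$.
\end{defi}
\noindent
In particular $(\mu,\emptyset)$ is always spread. Given a spread pair and a
shape $\alpha$, we consider
\begin{equation}\label{eq:shape}
\lambda=[\,(l^k+\alpha,\nu),\ (l^k,\mu)\,],\qquad
k\geq\max(1,\ell(\alpha)),\quad l\geq\max(k,\mu_1).
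\end{equation}
This is the rectangle $(2l)^{2k}$ with $[\alpha,\emptyset]$ attached to the
right and $[\nu,\mu]$ attached below.

Let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$, and let
$u_1,\ldots,u_{2k}$ be these variables in this order. On monomials with positive
exponents, define an antisymmetric linear functional by
$$g(u_1^{e_1}\cdots u_{2k}^{e_{2k}})
=\prod_i\frac1{e_i!}\prod_{i<j}\frac{e_i-e_j}{e_i+e_j}.$$
For a polynomial $F$ that is symmetric in $X$ and in $Y$, put
$$Z(F)=g\Bigl(F\prod_{i=1}^k(x_iy_i)^{l+k+1-2i}\Bigr).$$
Finally, put $\A=E-X^\circ-Y$ and $\B=E-X-X^\circ-Y^\circ$, and
$$H=\sum_{|\gamma|\leq|\nu|}(-1)^{|\gamma|}\,(q_\gamma^\perp s_\nu)[\B]\
s_{\mu+\gamma}[\A].$$

\begin{propo}\label{propo:Z}
The shape~{\rm(\ref{eq:shape})} is sign-balanced if and only if
$Z(s_\alpha[X]H)=0$.
\end{propo}
\begin{proof}
Take $K=k+R$ with $R\geq\ell(\mu)$. We compute $\langle\lambda\rangle$ up to a
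non-zero factor, and we name sets of beads by their variables. The first $2k$
slots hold $k$ even beads $X$, with the levels $R+l+\alpha_i+k-i$, and $k$ odd
beads $Y$, with the levels $R+l+k-i$. Next come $r$ odd beads $V$, with the
levels $R+a_i$. The last slots hold $R$ even beads $X'$, with the levels
$\nu+\delta$, mixed with $R-r$ odd beads $W$. Since the pair is spread, the
levels of $W$ are at most $R-1-\ell(\nu)$. All the levels
$0,\ldots,R-1-\ell(\nu)$ occur in $X'$.

By lemma~\ref{lemma:solid} we may move the beads of $X$ in front of $Y$,
starting with the highest, and the beads of $W$ behind $X'$, starting with the
lowest. By antisymmetry we may then replace the monomial of $X'$ by
$s_\nu[X']$ times the monomial with the levels $\delta$, and in the same way take
out a factor $s_\alpha[X]$. Write
$$s_\nu[X']=\sum_{\zeta\subseteq\nu}s_{\nu/\zeta}[X'+W]\,s_\zeta[-W].$$
The first factor is symmetric in $X'\cup W$. The second is
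$\pm s_{\zeta'}[W]$ and has degree at most $\ell(\nu)$ in each variable, so after
multiplication by it the levels of $W$ are still at most $R-1$. Hence
lemma~\ref{lemma:solid} lets us move the beads of $W$, one at a time, in front of
$X'$. A bead of level $e$ gives the sign $(-1)^{R-1-e}$. Apart from a global
sign, the effect is that every variable in $s_\zeta[-W]$ is negated, and this
turns the sum over $\zeta$ into $s_\nu[X'+W^\circ]$.

The order is now $X,Y,V,W,X'$, so lemma~\ref{lemma:blocks} applies, and we can
take the constant term in one group of variables at a time. Let $z$ be the inverse
of a variable in $X'$. Its exponential and the factors that join it to the earlier
blocks multiply to $\Omega[z(\B-V^\circ-W^\circ)]/(x_1\cdots x_k)$.
By~(\ref{eq:jt}), taking the constant term in $X'$ therefore lowers the levels of
$X$ by $R$ and turns $s_\nu[X'+W^\circ]$ into $s_\nu[\B-V^\circ]$. We expand this
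by~(\ref{eq:skew}). In the term indexed by $\gamma$, the beads $V\cup W$ have the
levels $\mu+\gamma+\delta$. For these beads the corresponding product is
$\Omega[z\A]/(y_1\cdots y_k)$, so the next step lowers the levels of $Y$ by $R$ and
produces $s_{\mu+\gamma}[\A]$.

We are left with the constant term, in $2k$ variables, of
$e^{z_1+\cdots+z_{2k}}\,\Pi$ times
$$s_\alpha[X]\,H\,\prod_i(x_iy_i)^{l+k-i}
\prod_{i<j}(x_i^{-1}+x_j^{-1})(y_i^{-1}+y_j^{-1}).$$
All exponents in this polynomial are positive, since $l\geq k$. On such monomials
the constant term in question is $g$. Indeed, in two variables
$$[z_1^az_2^b]\,\frac{(z_1-z_2)(z_1+z_2)^{a+b-1}}{(a+b)!}
=\frac1{a!\,b!}\cdot\frac{a-b}{a+b},$$
and the general case follows from Schur's identity
$\Pi=\operatorname{Pf}\bigl((z_i-z_j)/(z_i+z_j)\bigr)$, used once for the variables
and once for the exponents. Finally, $x^\delta\prod_{i<j}(x_i+x_j)$ has the same
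antisymmetrization as $x^{2\delta}$, and likewise for $y$. This gives
$Z(s_\alpha[X]H)$.
\end{proof}

The cancellation promised in the introduction becomes visible in terms of
$$\sigma_i=p_i[X]+p_i[Y],\qquad\tau_i=p_i[X]-p_i[Y].$$

\begin{lemma}\label{lemma:cancel}
The functional $Z$ has the following properties.
\begin{enumerate}
\item[(a)] It vanishes on every product of $\sigma$'s and $\tau$'s with fewer than
$k$ factors $\tau$.
\item[(b)] Among the products of degree at most $k+1$, it is non-zero on exactly
three, and
$$Z(\tau_1^k):Z(\sigma_1\tau_1^k):Z(\tau_2\tau_1^{k-1})
=\frac{(l+k)(l+k+1)}{2l+1}:k:1.$$
\item[(c)] Fix $\rho_1,\ldots,\rho_s\geq2$ and let $l=k\to\infty$. Then
$Z(\tau_{\rho_1}\cdots\tau_{\rho_s}\tau_1^{k-s})/Z(\tau_1^k)=O(k^{-s})$. If $s=1$,
the quotient is at least a positive constant times $1/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S(u)=\sum_{i\geq1}S_iu^i$ and $T(u)=\sum_{i\geq1}T_iu^i$. Then
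$$\exp\sum_i(S_i\sigma_i+T_i\tau_i)=\prod_ie^{S(x_i)+T(x_i)}e^{S(y_i)-T(y_i)}.$$
In the definition of $Z$, the variables $x_i$ and $y_i$ have the same exponent.
Since $g$ is antisymmetric, we may therefore replace $e^{T(x_i)-T(y_i)}$ by
$2\sinh T(x_i)\cosh T(y_i)$. After renumbering the variables, $Z$ of the left hand
side becomes $\pm2^k$ times
\begin{equation}\label{eq:sinh}
g\Bigl(\,\prod_{i=1}^{2k}u_i^{l-k+i}e^{S(u_i)}\prod_{i\ \mathrm{odd}}\cosh T(u_i)
\prod_{i\ \mathrm{even}}\frac{\sinh T(u_i)}{u_i}\Bigr).
\end{equation}
In every term the number of factors $T_i$ is one of $k,k+2,\ldots$. This proves (a)
and shows that $Z(\tau_1^{k+1})=0$.

The coefficient of $T_1^k$ is the value $g_0$ of $g$ at the consecutive exponents
$l-k+1,\ldots,l+k$. In the coefficients of $S_1T_1^k$ and $T_2T_1^{k-1}$, one
exponent is raised by one, and this gives zero unless it is the last. So both
coefficients have the same value $g_1$, and with $b=l+k$,
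$$\frac{g_1}{g_0}=\frac1{b+1}\prod_{e=l-k+1}^{b-1}
\frac{(b+1-e)(b+e)}{(b-e)(b+1+e)}=\frac{k(2l+1)}{b(b+1)}.$$
The three values in (b) are proportional to $k!\,g_0$, $k!\,g_1$ and $(k-1)!\,g_1$.

For (c), put $j=\sum(\rho_i-1)$ and $n=2k-j$. The coefficient of
$T_{\rho_1}\cdots T_{\rho_s}T_1^{k-s}$ in~(\ref{eq:sinh}) is a sum of values of $g$
at exponents $e_i\geq i$ with $\sum(e_i-i)=j$, and we may assume that the $e_i$ are
distinct. If $i$ is the first index with $e_i>i$, then no exponent equals $i$, which
forces $j\geq2k-i+1$. So only the last $j$ exponents change, and the number of terms
is bounded. Raising one of them from $e$ to $e+1$ multiplies its part
$$\frac1{e!}\prod_{i\leq n}\frac{e-i}{e+i}\qquad\mbox{by}\qquad
\frac{e}{(e-n)(e+n+1)},$$
which tends to $1/(2(e-n))$ when $e-n$ is fixed. The factors joining two of the last
$j$ exponents also change by ratios with finite non-zero limits. Hence each term,
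divided by $g_0$, has a finite non-zero limit. Passing from coefficients to values of
$Z$ gives a further factor $(k-s)!/k!$ times a positive constant. If $s=1$, the terms
come from raising a single even exponent $i>n$ to $i+j$. It passes $2k-i$ exponents,
an even number, so all terms have the sign of $g_0$. There is at least one term, with
$i=2k$.
\end{proof}

We will apply the lemma together with the formulas
\begin{equation}\label{eq:alphabets}
\begin{aligned}
p_i[X]&=\tfrac12(\tau_i+\sigma_i),\\
p_1[\A]&=-\tfrac12(\tau_1-2+3\sigma_1),&\qquad p_2[\A]&=\tfrac12(\tau_2-\sigma_2),\\
p_1[\B]&=-\tfrac12(\tau_1-2+5\sigma_1),&p_2[\B]&=-\tfrac12(\tau_2+\sigma_2).
\end{aligned}
\end{equation}
The higher $p_i[\A]$ and $p_i[\B]$ are also linear in $\sigma_i$ and $\tau_i$.

\section{Sums of powers and theorems~\ref{theo:powers}
and~\ref{theo:universal}}\label{sec:powers}
\noindent
The {\em rank} of a cycle type $\rho\vdash n$ is $n-\ell(\rho)$. We need a standard
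fact about the numbers $\omega_\rho$ in~(\ref{eq:central}).

\begin{lemma}\label{lemma:classes}
Let $\alpha$ and $\beta$ have $n\geq2j$ squares, and let $c_i(\alpha)=c_i(\beta)$ for
$i<j$. If $\rho$ has rank less than $j$, then $\omega_\rho(\alpha)=\omega_\rho(\beta)$.
If $\rho$ has rank $j$, then
$$\omega_\rho(\alpha)-\omega_\rho(\beta)=\kappa_\rho\,(c_j(\alpha)-c_j(\beta)),$$
where $\kappa_\rho$ depends only on the parts of $\rho$ greater than 1, and
$\kappa_\rho=1$ if there is just one such part.
\end{lemma}
\begin{proof}
By Jucys~\cite{jucys}, $c_i(\alpha)$ is the eigenvalue of the central element
$\sum_s\bigl((1\,s)+\cdots+(s-1\ s)\bigr)^i$. This element is the sum $K_i$ of all
$(i+1)$-cycles plus classes of lower rank. By Farahat and Higman~\cite{fh} (see
\cite[I.7, example 24]{macdonald}), the centre is filtered by rank, and modulo lower
ranks the products $K_{\pi_1}K_{\pi_2}\cdots$ with $\pi\vdash i$ are related to the
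classes of rank $i$ by a non-singular matrix that is independent of $n\geq2i$. So for
$\rho$ of rank $i\leq j$ we can write $\omega_\rho$ as a polynomial in $c_1,\ldots,c_i$
of weight at most $i$, where $c_s$ has weight $s$, and the terms of weight $i$ do not
depend on $n$. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:powers}]
The shape is~(\ref{eq:shape}) with $l=k$, $\mu=\beta'$ and $\nu=\emptyset$, so
$H=s_{\beta'}[\A]$.

Suppose first that $\alpha=\beta$. Then $\lambda=\lambda'$. By
\cite[proposition 6.6]{sjostrand} we have $I_{\lambda'}=(-1)^{d(\lambda)}I_\lambda$,
where $d(\lambda)$ is the number of squares with two even coordinates. The main diagonal
of $\lambda$ has $2k$ squares, so by symmetry $d(\lambda)\equiv k\equiv1\pmod2$. Hence
$I_\lambda=0$, and $Z(s_\beta[X]H)=0$ by proposition~\ref{propo:Z}.

For general $\alpha$ we subtract a multiple of this zero and get
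$$\frac{Z(s_\alpha[X]H)}{\varphi_\alpha}
=\sum_{\rho\vdash n}(\omega_\rho(\alpha)-\omega_\rho(\beta))\,Z(p_\rho[X]H).$$
The terms of rank less than $j$ vanish by lemma~\ref{lemma:classes}. A term of $p_\rho[X]$
has at most $\ell(\rho)$ factors $\tau$. A term of $H$ has at most $n$, with equality only
for $\varphi_\beta(-\tau_1/2)^n$. Since $k=2n-j$, lemma~\ref{lemma:cancel}(a) removes all
$\rho$ of rank greater than $j$ and leaves
$$\pm2^{-k}\varphi_\beta\,(c_j(\alpha)-c_j(\beta))
\sum_{\rho\ \mathrm{of\ rank}\ j}\kappa_\rho\,Z(\tau_\rho\tau_1^n).$$
By lemma~\ref{lemma:cancel}(c), the term with $\rho=(j+1,1,\ldots,1)$ dominates the last
sum as $n\to\infty$. So the sum is non-zero for all large $n$.
\end{proof}

It remains to express an arbitrary polynomial as a difference of content sums. We do this
with iterated differences, as in Prouhet's construction of equal sums of powers.

\begin{proof}[\bf Proof of theorem~\ref{theo:universal}]
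Choose an odd $j$ with $j+1\geq\deg F$, and put $t_0=2+t_1+\cdots+t_s$. Write $F$ as a
non-empty sum of terms $\pm y_1\cdots y_{j+1}$ with $y_i\in\{1,t_1,\ldots,t_s\}$.
Substituting $y_i=(y_i+4^it_0)-4^it_0$ and expanding, we get
$$F=\sum_{e=1}^M\epsilon_e\,L_{e,1}\cdots L_{e,j+1},\qquad\epsilon_e=\pm1,$$
where the $L_{e,i}$ are affine functions with $4^it_0\leq L_{e,i}\leq(4^i+1)t_0$ on $\NN^s$.
Let $G$ be an integer greater than $4^{j+2}$ and $n_0$, and consider the numbers
$$eGt_0+\sum_{i\in S}L_{e,i},\qquad1\leq e\leq M,\quad S\subseteq\{1,\ldots,j+1\}.$$
Any two of them differ by at least $t_0\geq2$, and their order does not depend on $t$. Give
each of them the sign $\epsilon_e(-1)^{j+1-|S|}$. Let the $r=2^jM$ numbers with a plus sign
be the arms $a_i$ of $\alpha$, let the $r$ numbers with a minus sign be the arms $a_i'$ of
$\beta$, and give both shapes the legs $0,\ldots,r-1$.

An arm $a$ contributes $\sum_{c=0}^ac^i$ to $c_i$. This is a polynomial in $a$ with the leading
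term $a^{i+1}/(i+1)$. For each $e$, the signed sum over $S$ is its $(j+1)$-fold difference with
the steps $L_{e,1},\ldots,L_{e,j+1}$, multiplied by $\epsilon_e$. Hence $\alpha$ and $\beta$
have the same size $n\geq n_0$, and
$$c_i(\alpha)=c_i(\beta)\ \mbox{ for }i<j,\qquad c_j(\alpha)-c_j(\beta)=j!\,F(t).$$
By theorem~\ref{theo:powers}, the shape $\lambda(t)=[k^k+\alpha,(k^k+\beta)']$ with $k=2n-j$ is
sign-balanced exactly when $F(t)=0$.

Note that $n$ and $k$ are affine in $t$. With $K=2k$, the even and the odd beads have the levels
$$[0,k)\cup[2k,3k-r)\cup\{3k+a_i\}\quad\mbox{and}\quad
\bigl([0,k+r)\setminus\{k-1-a_i'\}\bigr)\cup[2k,3k).$$
So the number of maximal runs of consecutive beads is independent of $t$, and their end points
are affine in $t$. Thus $\lambda(t)$ is a linear family.
\end{proof}

\begin{proof}[\bf Proof of corollary~\ref{coro:undecidable}]
No algorithm decides whether an integer polynomial of degree at most four has a zero in
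nonnegative integers~\cite{matiyasevich}. For such polynomials we can take $j=3$ and a fixed $G$
above, and then the family is computable from $F$.
\end{proof}

\section{Permanents and theorem~\ref{theo:ph}}\label{sec:ph}
\noindent
Let $(\mu,\nu)$ be a spread pair, and put $N=|\nu|$ and $m=|\mu|+N$. Let $\theta_\gamma$ and
$\theta_\gamma'$ be the coefficients of $p_1^{N-|\gamma|}$ and $p_2p_1^{N-|\gamma|-2}$ in
$(-1)^{|\gamma|}q_\gamma^\perp s_\nu$, with $\theta'_\gamma=0$ if $|\gamma|>N-2$. Both become
integers when multiplied by $N!$. By~(\ref{eq:frobenius}), the quotient
$w_\gamma=\varphi_{\mu+\gamma}/\varphi_\mu$ equals
\begin{equation}\label{eq:weight}
\prod_{i<i'}\frac{a_i+\gamma_i-a_{i'}-\gamma_{i'}}{a_i-a_{i'}}\
\prod_{i:\,\gamma_i>0}\Bigl(\frac1{(a_i+1)\cdots(a_i+\gamma_i)}
\prod_b\frac{a_i+b+1}{a_i+b+1+\gamma_i}\Bigr),
\end{equation}
where $b$ runs through the legs of $\mu$. We write $\OO$ for the ring of rational numbers with odd
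denominators.

\begin{defi}
With sums over all $\gamma\in\NN^r$ such that $|\gamma|\leq N$, let
$$C_0=\sum\theta_\gamma w_\gamma,\qquad C_1=\sum|\gamma|\,\theta_\gamma w_\gamma,\qquad
C_2=\sum\bigl(c_1(\mu+\gamma)\theta_\gamma-\theta'_\gamma\bigr)w_\gamma.$$
If $C_0\neq0$, put
$$\chi=3|\mu|+5N-2C_1/C_0,\qquad\psi=2C_2/C_0.$$
The spread pair is {\em good} if $m\geq2$, $C_0\neq0$, $\chi\in\OO$ and $\psi\in2\OO$.
\end{defi}

When the rectangle has exactly the right height, the pair is felt only through $m$, $\chi$ and $\psi$.

\begin{propo}\label{propo:criterion}
Suppose that $C_0\neq0$ and $k=|\alpha|+m-1$. Then the shape~{\rm(\ref{eq:shape})} is sign-balanced
if and only if
\begin{equation}\label{eq:criterion}
k\chi+\psi+k|\alpha|+2c_1(\alpha)=2m\,\frac{(l+k)(l+k+1)}{2l+1}.
\end{equation}
\end{propo}
\begin{proof}
Write $n=|\alpha|$. By~(\ref{eq:central}) and~(\ref{eq:alphabets}),
\begin{align*}
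s_\alpha[X]&=2^{-n}\varphi_\alpha\,\bigl(\tau_1^n+n\sigma_1\tau_1^{n-1}
+2c_1(\alpha)\tau_2\tau_1^{n-2}+\cdots\bigr),\\
H&=(-2)^{-m}\varphi_\mu C_0\,\bigl(\tau_1^m-2m\tau_1^{m-1}+\chi\sigma_1\tau_1^{m-1}
+\psi\tau_2\tau_1^{m-2}+\cdots\bigr).
\end{align*}
The product has degree $k+1$, and the omitted terms do not contribute to the three products in
lemma~\ref{lemma:cancel}(b). Now use that lemma and proposition~\ref{propo:Z}.
\end{proof}

\vspace{2mm}
\paragraph{\bf Remark.}
With $\alpha=(2)$, $\mu=(1)$, $\nu=\emptyset$ and $k=2$ we get the shapes of the introduction. Here
$\chi=3$ and $\psi=0$, and~(\ref{eq:criterion}) says that $6(2l+1)=(l+2)(l+3)$, that is, $l=7$.
\vspace{2mm}

Two sign-balanced shapes as in the proposition, with the same pair but different $k$, give two
independent linear equations for $\chi$ and $\psi$. They thus certify the value of $\chi$. We show next
that short certificates exist, and then that $\chi$ is hard to compute.

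\begin{lemma}\label{lemma:content}
If $n$ is large and $c$ is an integer with $|c|\leq n^2/4$, there is a shape $\alpha$ with four arms such
that $|\alpha|=n$ and $c_1(\alpha)=c$.
\end{lemma}
\begin{proof}
Let the four diagonal hooks have the lengths $n_4=\lfloor n^{2/3}\rfloor$, $n_3=\lfloor n^{5/6}\rfloor$,
$n_2=3n_3+1$ and $n_1=n-n_2-n_3-n_4$. To begin with, let arm and leg differ by at most one in each hook,
so that $|c_1|\leq n/2$. Shifting the $i$th hook one step, by moving a square from its leg to its arm, adds
$n_i$ to $c_1$. We shift the first hook at most $(1/4+o(1))n_1$ steps, in the proper direction, to get
$|c-c_1|\leq n_1$. Then we shift the fourth hook $O(n^{1/3})$ steps to get $|c-c_1|\leq n_4$. If $e=c-c_1$
is the remaining error, we shift the second hook $e$ steps and the third hook $-3e$ steps. For $i\geq2$ the
$i$th hook has moved $o(n_i)$ steps, so the arms and legs are still positive and decreasing.
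\end{proof}

\begin{propo}\label{propo:tuning}
For every good pair, equation~{\rm(\ref{eq:criterion})} has two solutions $(k,l,\alpha)$ with different
values of $k$, such that $k=|\alpha|+m-1$, $l\geq k\geq m$, and $\alpha$ has four arms. The binary lengths
of $k$ and $l$ are bounded by a polynomial in those of $m$, $\chi$ and $\psi$.
\end{propo}
\begin{proof}
Choose an integer $e$ such that $\varrho=(\chi+2\psi+e)/m$ is a unit in $\OO$ and $|\varrho-2m|\leq1$. This
is possible: if $2^s$ is the largest power of 2 dividing $m$, the first condition holds on a residue class
modulo $2^{s+1}$, and the second on an interval of length $2m$.

Let $k$ be an even number such that $2k-1$ is divisible by the numerator of $\varrho$ and by the denominator
of $\chi$. Both are odd, so these $k$ form an arithmetic progression. Then $L=(4k^2-1)/\varrho$ is an odd
integer, and we define $l$ by $L=2l+1$. With $n=k-m+1$, equation~(\ref{eq:criterion}) becomes
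$2c_1(\alpha)=\Xi$, where
$$\Xi=\frac m2(L+\varrho)+2km-kn-k\chi-\psi.$$
On the one hand, $2\Xi=mL+e-(2k-1)\chi+4km-2kn$ is an integer. On the other hand
$L+\varrho=(L^2-1+4k^2)/L\in4\OO$, so $\Xi\in2\OO$. Hence $\Xi$ is an even integer.

Furthermore, $\Xi=(2m/\varrho-1)k^2+O(k(m+|\chi|+|\psi|))$ and $|2m/\varrho-1|\leq1/3$. So as soon as $k$
exceeds a large absolute constant times $m+|\chi|+|\psi|$, we have $|\Xi/2|\leq n^2/4$ and $l\geq k\geq m$,
and lemma~\ref{lemma:content} supplies $\alpha$. Take the first two such $k$ in the progression.
\end{proof}

\begin{propo}\label{propo:permanent}
Let $M$ be an $n\times n$ matrix of zeros and ones with $\per M>0$, and let $M'$ be obtained by filling its
first column with ones. In polynomial time one can construct a list of good pairs, given by their arms and legs
in binary, such that their numbers $\chi$ and $\psi$ have polynomial length and $\per M/\per M'$ can be computed
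in polynomial time from the numbers $\chi$.
\end{propo}
\begin{proof}
All the pairs will have $\nu=n^n$, so $N=n^2$. The diagonal hooks of $\nu$ have the lengths $d_j=2j-1$,
$1\leq j\leq n$. The shape $\mu$ will have the fixed legs $0,\ldots,n-1$, one free leg $b_{ij}$ for each entry
$M_{ij}=1$, and as many arms $a_1,\ldots,a_r$ as legs. The numbering of the arms is immaterial. Let $\z$ be the
vector of arms and free legs. We regard $w_\gamma$, $C_0$ and $C_1$ as rational functions of $\z$. Our plan is to
find a curve $\z(t)$ that gives good pairs at many integers $t$ and reveals the permanents as $t\to0$.

{\em The coefficients.} If $\theta_\gamma\neq0$, then $\nu$ contains disjoint skew shapes of the sizes
$\gamma_1,\ldots,\gamma_r$ without $2\times2$-blocks. Each of them meets every diagonal at most once. So any $s$ of
them have at most as many squares as the $s$ largest diagonal hooks of $\nu$, and therefore
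$\sum_i(\gamma_i-c)_+\leq\sum_j(d_j-c)_+$ for all $c\geq1$, where $x_+=\max(x,0)$. For $x\in\NN$ we have
$(x^2-1)_+=3(x-1)_++2\sum_{c\geq2}(x-c)_+$, so
\begin{equation}\label{eq:convex}
\sum_i(\gamma_i^2-1)_+\leq\sum_j(d_j^2-1).
\end{equation}
Equality holds only if the entries of $\gamma$ greater than 1 are $d_2,\ldots,d_n$ in some order. Since
$|\gamma|\leq N$, at most one entry is then equal to $d_1=1$. Call such a $\gamma$ {\em extreme}. The coefficient of
$s_\nu$ in $q_{d_n}\cdots q_{d_1}$ is $2^n$, because the skew shapes, added in decreasing order of size, must be the
diagonal hooks. As $q_1=2p_1$, an extreme $\gamma$ with $s$ non-zero entries has $\theta_\gamma=(-2)^s$.

{\em A congruence that makes a pair good.} By~(\ref{eq:weight}), with
$$Q=\prod_{i<i'}(a_i-a_{i'})\prod_{i=1}^r\prod_{s=1}^N\Bigl((a_i+s)\prod_b(a_i+b+1+s)\Bigr),$$
every $Qw_\gamma$ is a product of at most $\deg Q$ linear factors with integer coefficients. There are at least $n$
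free legs. Define an integer point $\z^0$ by putting $a_i=4Ni$, giving $n$ of the free legs the values $-a_j-1-d_j$,
$1\leq j\leq n$, and giving the others the value 0. At $\z^0$ exactly $n$ factors of $Q$ vanish, one of the form
$a_j+b+1+d_j$ for each $j\leq n$. The only $w_\gamma$ that has all of them in its denominator is the one for
$\gamma^0=(d_1,\ldots,d_n,0,\ldots,0)$, and its numerator does not vanish at $\z^0$. Thus $(Qw_\gamma)(\z^0)\neq0$ if
and only if $\gamma=\gamma^0$. Let $e_0$ be the 2-adic valuation of this non-zero integer, and put $e=e_0+N+n$.

Suppose that a spread pair has $\z\equiv\z^0\pmod{2^e}$. In $QC_0$ the term with $\gamma=\gamma^0$ has valuation
$e_0+n$, and in $QC_1$ and $QC_2$ it has at least this valuation. All other terms have larger valuation, since $2^N$
does not divide $N!$. Hence $C_0\neq0$ and $C_1/C_0,\,C_2/C_0\in\OO$, so the pair is good.

{\em The curve.} Put $D=(4N+2)\deg Q$. Let $t_s=1+2^es$ for $1\leq s\leq2D+1$, and let $P$ be the product of these
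numbers. Define $\z^*(t)$ by
$$a_i=\frac{iP}t,\qquad b_{ij}=-\frac{iP}t-1-d_j-\Gamma\rho_{ij}\,t^{d_j^2+d_j-1},$$
where
$$\rho_{ij}=-\frac{d_j}{(iP)^{d_j}}\prod_{j'\neq j,\ M_{ij'}=1}\frac{d_{j'}}{d_{j'}-d_j}$$
and $\Gamma>0$ is a common denominator of the $\rho_{ij}$. Then put
$$\z(t)=\z^*(t)+t^{4N}(\z^0-\z^*(1))+G\,t^{4N}(t-1)\,(1,2,3,\ldots).$$
Each $\z(t_s)$ is an integer vector congruent to $\z(1)=\z^0$ modulo $2^e$. We choose the integer $G$, of polynomial
length, so large that the entries of each $\z(t_s)$ exceed $N$ and differ pairwise by more than $N$. These vectors then
define good pairs, and they form our list. The sums $N!\,QC_i$ have at most $(N+1)^r$ terms, each an integer of
polynomial length, so $\chi$ and $\psi$ have polynomial length.

Along the curve, $t^{\deg Q}QC_0$ and $t^{\deg Q}QC_1$ are polynomials in $t$ of degree at most $D$, and the first is
non-zero at every $t_s$. The numbers $\chi$ give the values of their quotient at $2D+1$ points. By solving a linear
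system we thus find the rational function $C_1/C_0$ of $t$ in polynomial time.

{\em The limit.} Let $t\to0$ in~(\ref{eq:weight}). The first product tends to 1, and so does the factor for an arm $a_i$
and a leg $b$, unless $b=b_{ij}$ with the same $i$. In that case
$$a_i+b_{ij}+1=-d_j-\Gamma\rho_{ij}\,t^{d_j^2+d_j-1}+O(t^{4N}),$$
and $1\leq d_j^2+d_j-1<4N$. So if $\gamma_i=d_j$ and $M_{ij}=1$, the $i$th bracket in~(\ref{eq:weight}) is asymptotic to
$-t^{1-\gamma_i^2}/\Gamma$, by our choice of $\rho_{ij}$. For any other $\gamma_i>0$ it is $O(t^{\gamma_i})$, which is
$o(t^{1-\gamma_i^2})$.

By~(\ref{eq:convex}), the leading terms of $C_0$ therefore come from those extreme $\gamma$ in which every non-zero entry
$\gamma_i=d_j$ has $i\leq n$ and $M_{ij}=1$. There are $\per M$ of them with $n$ non-zero entries and $|\gamma|=N$, and
$\per M'$ of them with $n-1$ non-zero entries and $|\gamma|=N-1$. The leading coefficients of $\theta_\gamma w_\gamma$ are
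$(2/\Gamma)^n$ and $(2/\Gamma)^{n-1}$ respectively. Hence
$$\lim_{t\to0}\frac{C_1}{C_0}=N-1+\frac{2\per M}{2\per M+\Gamma\per M'},$$
and this determines $\per M/\per M'$.
\end{proof}

We can now put the pieces together.

\begin{proof}[\bf Proof of theorem~\ref{theo:ph}]
Computing the permanent of a matrix $M$ of zeros and ones is $\#\mathsf P$-complete~\cite{valiant}. So it suffices to
describe a nondeterministic polynomial-time procedure, with an oracle for $\SB$, that has at least one accepting path and
returns $\per M$ on every accepting path.

A matching algorithm decides whether $\per M=0$. If it is not, we fill the columns of $M$ with ones, one at a time, and
arrive at a matrix with permanent $n!$. By proposition~\ref{propo:permanent}, applied after permuting the columns, the
$n$ ratios of successive permanents are determined by the numbers $\chi$ of polynomially many good pairs.

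For each of these pairs we guess two triples $(k,l,\alpha)$ of polynomial length, with $\alpha$ given by four arms and four
legs. We check that $k=|\alpha|+m-1$ and $l\geq k\geq m$, and that the two values of $k$ differ. The beads of the
shape~(\ref{eq:shape}) are those of the rectangle $(2l)^{2k}$, which form two intervals, with one bead added for each arm and
one removed for each leg of $\alpha$, $\mu$ and $\nu$. So we can compute the codes of the two shapes in polynomial time. We
reject unless the oracle says that both are sign-balanced. If they are, proposition~\ref{propo:criterion} gives two linear
equations, from which we find the true value of $\chi$. By proposition~\ref{propo:tuning} some guess succeeds.

This proves that $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\SB}$. By Toda's theorem~\cite{toda} the polynomial hierarchy
is contained in $\mathsf P^{\#\mathsf P}$. If $\SB\in\Sigma_i^{\mathsf p}$, it is therefore contained in
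$\Sigma_{i+1}^{\mathsf p}$.
\end{proof}

\section{Possible generalizations}
\noindent
Our theorems carry over at once to skew shapes, since these include the ordinary ones. Several other questions remain open:
\begin{itemize}
\item Does theorem~\ref{theo:ph} hold when the shape is given square by square? Our proof does not show this. The shapes in
section~\ref{sec:ph} have few corners but exponentially many squares, since $k$ has to absorb the denominators of $\chi$ and
$\psi$.
\item Is there a deterministic reduction from some $\mathsf{NP}$-hard problem to $\SB$? Our reduction has to guess the
sign-balanced shapes.
\item How many distinct parts are needed before the problem in corollary~\ref{coro:undecidable} becomes undecidable? With one
distinct part it is decidable, by White's theorem.
\item How rare are the coincidences? Nothing in this paper excludes that almost all shapes whose 2-core has at most one square
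have non-zero sign-imbalance. A statistical statement of this kind may be the best positive answer that Ruskey's question admits.
\end{itemize}

\end{document}
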